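\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Uniqueness of the Dirac Energy-Momentum Tensor\\ in Space-Time without Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The energy-momentum tensor of the Dirac field in a space-time without torsion is known to be symmetric and divergence-free. We determine how far these two properties characterize it among covariant tensors of arbitrary finite differential order, which need not come from a Lagrangian. Wherever the metric has a Killing field, they fix the tensor up to normalization and a purely geometric term. On every region without local Killing fields, infinitely many other tensors have the same properties. In a weak gravitational field the first possible deviation is of fourth order.
\end{abstract}

The coupling of the electron to gravitation goes back to Tetrode, Weyl, and Fock \cite{TWF}. Belinfante and Rosenfeld \cite{BR} explained how the spin of a field enters its symmetric energy-momentum tensor. Against the view that spin 1/2 requires torsion, Hannibal \cite{Han} proved by direct calculation that tetrad variation of the Weyl--Fock Lagrangian gives a symmetric, divergence-free source for the Einstein equations. Gotay and Marsden \cite{GM} and Forger and R\"omer \cite{FR} treated general Lagrangians and gave conditions under which the improved Noether procedure has a unique outcome. These conditions refer to the Lagrangian and its Noether currents. In flat space-time, symmetry and conservation alone leave infinitely many possibilities, for instance the addition of $(\partial_i\partial_j-\eta_{ij}\Box)\bar\psi\psi$. The meaning of such ambiguities is still discussed \cite{Mat}.

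Lovelock \cite{Lov} took the opposite route for the metric field and classified the symmetric, divergence-free tensors of second order. Anderson \cite{And} studied matter fields in this spirit and obtained a uniqueness theorem for the neutrino tensor. Navarro and Sancho \cite{NS} characterized the Maxwell tensor with the help of a scaling condition. To our knowledge, the existing characterizations all restrict the differential order or the scaling behaviour, or presuppose a Lagrangian. That something new happens at high order was shown recently by A.~and J.~Navarro \cite{NN}. From Jacobians of curvature scalars they built divergence-free tensors of the metric which have no Lagrangian, and they observed that their examples vanish in the presence of a Killing field.

In this letter we drop all three restrictions for the Dirac field and find exactly the space-times on which the two properties proved in \cite{Han} determine the tensor.

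We work in four dimensions, with $\hbar=1$, unit speed of light and $\eta={\rm diag}(1,-1,-1,-1)$. The tetrad is $e_a{}^i$, where $a,b,c,d$ are tetrad indices and $i,j$ are coordinate indices; $\alpha,\beta$ denote spatial coordinate indices. All fields are smooth and classical, and solutions may be local. The Dirac equation is
\begin{equation}\label{dirac}
i\gamma^a\nabla_a\psi=m\psi ,\qquad m\ge0,
\end{equation}
with the torsion-free connection. On solutions, and up to normalization, the tensor of \cite{Han} is $\theta=\theta(\psi,\psi)$, where \cite{FR}
\begin{equation}\label{theta}
\theta_{ij}(\phi,\psi)=\frac i2\left[\bar\phi\gamma_{(i}\nabla_{j)}\psi-\overline{\nabla_{(i}\phi}\,\gamma_{j)}\psi\right].
\end{equation}
For $m>0$ we put $\theta_c=c\,\theta$. For $m=0$ the chiral halves $\psi_\pm$ solve (\ref{dirac}) separately, and we put $\theta_c=c_+\theta(\psi_+,\psi_+)+c_-\theta(\psi_-,\psi_-)$. The constants are real.

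By a \emph{source tensor} we mean a rule which assigns to every tetrad and spinor field a real symmetric tensor $T_{ij}[e,\psi]$ such that
\begin{enumerate}
\item[(i)] $T_{ij}(x)$ is a fixed smooth function of the values at $x$ of $e$, $\psi$ and their partial derivatives up to some finite order $N$;
\item[(ii)] $T$ is covariant under coordinate changes and local $SL(2,\mathbb C)$ transformations;
\item[(iii)] $\nabla^iT_{ij}=0$ for every tetrad and every solution of (\ref{dirac}).
\end{enumerate}
If $m=0$ we also require invariance under constant phase changes of $\psi$. We do not assume that $T$ is quadratic, polynomial or invariant under parity. Our result consists of two statements.

\begin{quote}
{\bf (A)} \emph{For every source tensor $T$ there is a constant $c$ (a pair $c_\pm$ if $m=0$), depending only on $T$, such that
\begin{equation}\label{main}
T[e,\psi]=\theta_c[e,\psi]+T[e,0]
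\end{equation}
for every solution $\psi$ on every connected region which carries a non-zero Killing field. The solution need not share the symmetry.}

{\bf (B)} \emph{Suppose that no open part of a given region carries a non-zero Killing field. Then the region contains a point at which infinitely many source tensors, quadratic in $\psi$ and polynomial in the curvature and its derivatives, are linearly independent modulo the $\theta_c$ as functions of the solution.}
\end{quote}

By continuity it follows that \emph{(\ref{main}) holds on a given space-time for all source tensors if and only if the points near which there is a non-zero Killing field are dense.} The case of Minkowski space in (A) already shows that no non-zero improvement term extends to all curved space-times. Among the conserved symmetric tensors of flat space, only those of Belinfante--Rosenfeld form $\theta_c$, plus a multiple of $\eta$, do so.

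For the proof of (A) we call a tetrad on $\mathbb R^4$ \emph{nearly flat} if $\sup|e_a{}^i-\delta_a{}^i|<1/100$. With $t=x^0$, equation (\ref{dirac}) is then a symmetric hyperbolic system
\begin{equation}\label{evol}
\partial_t\psi=-iH\psi=L^\beta\partial_\beta\psi+L'\psi
\end{equation}
with bounded speed of propagation. Data in $C_c^\infty(\mathbb R^3)$ on a slice $t={\rm const}$ determine a unique smooth solution. It has compact support on every slice and depends smoothly on parameters in the tetrad. We call such a solution \emph{localized}. By cutting off the data one sees that every local solution agrees with a localized one near a given point. The scalar product
\[
(\phi,\psi)=\int\sqrt{-g}\;\bar\phi\gamma^ae_a{}^0\psi\,d^3x
\]
is conserved. The operator $H$ is elliptic, because the symbol $L^\beta k_\beta$ is an invertible matrix times $\gamma^ae_a{}^\beta k_\beta$, whose square is $g^{\alpha\beta}k_\alpha k_\beta<0$.

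Since $\psi=0$ is a solution, $U=T[e,\psi]-T[e,0]-\theta_c$ is a source tensor for any constants, and it vanishes for $\psi=0$. On localized solutions it satisfies
\begin{equation}\label{balance}
\partial_i\left(\sqrt{-g}\,U^i{}_s\right)=\tfrac12\sqrt{-g}\,U^{ij}\partial_sg_{ij},\qquad s=0,\dots,3 .
\end{equation}
Hence the charge
\[
Q_s=\int\sqrt{-g}\,U^0{}_s\,d^3x
\]
is conserved whenever the metric does not depend on $x^s$.

First we choose the constants so that all $Q_s$ vanish in Minkowski space. The element $-1$ of $SL(2,\mathbb C)$ shows that $U$ is even in $\psi$. Thus $U=U_2+U_4$, where $U_2$ is quadratic and $U_4$ vanishes to fourth order in $\psi$ and its derivatives. Replacing $\psi$ by $\varepsilon\psi$ and letting $\varepsilon\to0$, we see that $U_2$ is divergence-free. Write
\[
U_2=\sigma(\psi,\psi)+2\,{\rm Re}\,\rho(\psi,\psi),
\]
with $\sigma$ Hermitian and $\rho$ complex bilinear and symmetric. By changing the phase of $\psi$ and polarizing, we find that $\sigma(\phi,\psi)$ and $\rho(\phi,\psi)$ are separately divergence-free for any two solutions. For $m=0$ phase invariance gives $\rho=0$.

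For $p\neq0$ on the mass shell $p^2=m^2$, let $E_p$ be the kernel of $\gamma\cdot p-m$. It is two-dimensional, depends smoothly on $p$, and equals the image of $\gamma\cdot p+m$. We insert $\phi=ve^{-iq\cdot x}$ and $\psi=ue^{-ip\cdot x}$ with $v\in E_q$, $u\in E_p$. The values at $x=0$ are polynomial in $p$ and $q$ and obey
\begin{equation}\label{ward}
(q-p)^a\sigma_{ab}(q,v;p,u)=0,\qquad (q+p)^a\rho_{ab}(q,v;p,u)=0 .
\end{equation}
Let $q$ approach $p$, respectively $-p$, along the mass shell. The limits of $\sigma_{ab}$ and $\rho_{ab}$ are then annihilated by every vector orthogonal to $p$. As they are symmetric in $a,b$, they have the form familiar from forward matrix elements \cite{WW},
\begin{equation}\label{forward}
\sigma_{ab}(p,v;p,u)=p_ap_b\,\tau_p(v,u),\qquad \rho_{ab}(-p,v;p,u)=p_ap_b\,\tau'_p(v,u),
\end{equation}
with covariant forms $\tau,\tau'$. For $\theta$ itself the component $a=b=0$ gives the definite form $v^\dagger u/p_0$ in place of $\tau_p$.

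If $m>0$, the stabilizer $SU(2)$ of $p$ acts irreducibly on $E_p$, so $\tau_p$ is a real multiple of $v^\dagger u/p_0$. If $m=0$, the rotations about the direction of $p$ act on the two chiral lines in $E_p$ by different characters, so there is one real multiple for each chirality. The Lorentz group is transitive on the half $p_0>0$ of the shell. We can therefore choose $c$, or $c_\pm$, such that $\tau_p=0$ on this half. Now put $u=(\gamma\cdot p+m)w$ and $v=(\gamma\cdot p+m)w'$ with fixed spinors $w,w'$. Then $\sigma_{ab}(p,v;p,u)$ is a polynomial in $p$ which vanishes on one half of the shell. It is divisible by $p^2-m^2$, so $\tau_p=0$ on both halves.

For $m>0$ we must still remove $\tau'$. Let $C=-C^T$ be the charge conjugation matrix, with $C\gamma^aC^{-1}=-(\gamma^a)^T$. For $v\in E_{-p}$ the row $v^TC$ is a left eigenvector of the diagonalizable matrix $\gamma\cdot p$ with eigenvalue $m$. So $v^TCu$ is a non-zero invariant pairing of $E_{-p}$ with $E_p$, and by irreducibility $\tau'_p=\lambda\,v^TCu$. The polynomial argument shows that $\lambda$ is the same on both halves of the shell. The symmetry of $\rho$ under exchange of its arguments now gives $\lambda v^TCu=\lambda u^TCv=-\lambda v^TCu$, hence $\lambda=0$.

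By Plancherel's theorem, $\int(U_2)_{0s}\,d^3x$ is an integral of values of $\sigma_{0s}$ with ${\bf q}={\bf p}$ and of $\rho_{0s}$ with ${\bf q}=-{\bf p}$. If $q=p$, respectively $q=-p$, these vanish by what we have just shown. Otherwise $q-p$, respectively $q+p$, is a non-zero vector along the time axis, and they vanish by (\ref{ward}). So only $U_4$ contributes to $Q_s$. The derivatives of a localized free solution stay bounded in $L^2$ and tend to zero uniformly as $t\to\infty$, by the decay of solutions of the wave and Klein--Gordon equations \cite{Hor}. Hence $\int|U_4|\,d^3x\to0$. Since $Q_s$ is conserved, $Q_s=0$.

Next we pass from the charge to the tensor itself. This step uses the conservation law on metrics without symmetry. We compare solutions before and after a compactly supported change of the metric, as in the relative Cauchy evolution of Brunetti, Fredenhagen and Verch \cite{BFV}.

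\begin{quote}
$(*)$ \emph{Let $e$ be nearly flat and independent of $x^s$, with $s=0$ or $s=3$. If $Q_s=0$ for all localized solutions, then $U[e,\psi]=0$ for all solutions.}
\end{quote}

To prove this, let $\psi$ be localized and let $h_{ij}$ be a symmetric tensor with compact support in a slab $t_1<t<t_2$. For small $\varepsilon$ the metric $g_\varepsilon=g+\varepsilon h$ has the nearly flat tetrad $e_\varepsilon=(1+\varepsilon g^{-1}h)^{-1/2}e$. Let $\psi_\varepsilon$ solve its Dirac equation with the data of $\psi$ at $t_1$. Near each boundary of the slab, $e_\varepsilon=e$ and $\psi_\varepsilon$ agrees with a localized solution for $e$. The charge therefore vanishes on both boundaries, and integration of (\ref{balance}) gives
\[
0=\varepsilon\int\sqrt{-g_\varepsilon}\;U^{ij}[e_\varepsilon,\psi_\varepsilon]\,\partial_sh_{ij}\,d^4x .
\]
We divide by $\varepsilon$ and let $\varepsilon\to0$. Since $h$ is arbitrary, $U$ is symmetric and $\partial_s\sqrt{-g}=0$, we obtain
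\begin{equation}\label{const}
\partial_sU^{ij}[e,\psi]=0 .
\end{equation}
For $s=3$ this gives $U=0$, because $U$ has compact support on every slice.

For $s=0$ we use (\ref{evol}) to write a component of $U$ as a smooth function $f$ of ${\bf x}$ and of the spatial derivatives $\partial_I\psi$. These can be prescribed freely at a point. Suppose that $f\not\equiv0$. Since $f$ vanishes for $\psi=0$, there is a highest order $n\ge0$ of derivatives on which it depends. Let $f_I$ be its differential with respect to $\partial_I\psi$. The derivatives of order $n+1$ enter $\partial_tf$ only through $\sum_{|I|=n}f_IL^\beta\partial_\beta\partial_I\psi$, so by (\ref{const}) this sum vanishes identically. Giving these derivatives the values $k^Jw$, $|J|=n+1$, we find
\[
\Big(\sum_{|I|=n}k^If_I\Big)L^\beta k_\beta\,w=0
\]
for all real $k$ and all spinors $w$. By ellipticity all these $f_I$ vanish, contrary to the choice of $n$. This proves $(*)$. In particular, $U=0$ in Minkowski space.

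Now let $\xi$ be a Killing field of an arbitrary metric, and suppose first that $\xi$ is timelike or spacelike at a point $x_0$. We rescale $\xi$, rotate the tetrad and choose coordinates so that $x_0=0$, $e_a{}^i(0)=\delta_a{}^i$ and $\xi=\partial_s$, with $s=0$ in the timelike and $s=3$ in the spacelike case. Transporting the tetrad along $\xi$ from $x^s=0$ makes it independent of $x^s$. Let $y$ denote the other three coordinates, and let $\chi\in C_c^\infty(\mathbb R^3)$ equal $1$ near the origin. For small $\ell>0$ the tetrad
\begin{equation}\label{cutoff}
\delta_a{}^i+\chi(y/\ell)\left(e_a{}^i-\delta_a{}^i\right)
\end{equation}
is nearly flat on $\mathbb R^4$, independent of $x^s$, flat for large $|y|$, and equal to $e$ near $x_0$. By $(*)$ it suffices to show $Q_s=0$ for (\ref{cutoff}). In the spacelike case this is immediate, in the manner of the deformation argument of \cite{FNW}. The metric is flat at early times, where $Q_3=0$, and $Q_3$ is conserved.

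In the timelike case the metric is stationary and flat for ${\bf x}$ outside a closed ball $\Omega$. Here the curved region persists for all times, and a further argument is needed. The evolution is a strongly continuous unitary group $S_t$ on $L^2(\mathbb R^3,\mathbb C^4)$ which maps $C_c^\infty$ onto itself. We regard $Q_0$ as a functional of the data. Its integrand vanishes outside $\Omega$, since $U=0$ in flat regions. Integration by parts therefore gives
\[
\frac d{d\varepsilon}Q_0[\psi+\varepsilon\phi]\Big|_{\varepsilon=0}={\rm Re}\,(\Phi[\psi],\phi),
\]
where $\Phi[\psi]$ is smooth and supported in $\Omega$. Differentiating $Q_0[S_t\psi]=Q_0[\psi]$ and using unitarity, we get $S_t\Phi[\psi]=\Phi[S_t\psi]$. Thus $\Phi[\psi]$ belongs to the closed invariant subspace
\[
{\cal N}=\{u\in L^2:\ {\rm supp}\,S_tu\subset\Omega\ \hbox{ for all }t\}.
\]

We claim that ${\cal N}=0$. The self-adjoint generator of $S_t$ on ${\cal N}$ acts as $H$ in the sense of distributions. By the elliptic estimate its domain embeds continuously into the Sobolev space of order one, with supports in $\Omega$. By Rellich's theorem it has compact resolvent. If ${\cal N}\ne0$, there is hence an eigenfunction $u\neq0$ with compact support, and $u$ is smooth by ellipticity. Squaring the Dirac equation for $e^{-i\omega t}u$, where $\omega$ is the eigenvalue, shows that locally
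\[
|g^{\alpha\beta}\partial_\alpha\partial_\beta u|\le{\rm const}\,(|u|+|\partial u|).
\]
The operator on the left is scalar and elliptic. Aronszajn's unique continuation theorem \cite{Aro} states that a vector function which satisfies such an inequality on a connected domain, and vanishes on an open subset, vanishes identically. This is a contradiction. Hence $\Phi=0$, and $Q_0[\psi]=Q_0[0]=0$.

If $\xi(x_0)$ is null and non-zero, we choose coordinates with $\xi=\partial_3$ and replace $g$ by $g-\varepsilon(dx^3)^2$, $\varepsilon>0$. Then $\xi$ is still a Killing field and is spacelike at $x_0$. We keep the data of $\psi$ fixed on a spacelike hypersurface through $x_0$. The derivatives of $\psi$ at $x_0$ then depend continuously on $\varepsilon$, and $U(x_0)=0$ follows in the limit. Finally, a non-zero Killing field on a connected region cannot vanish on an open set, so its zeros are covered by continuity. This completes the proof of (A).

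We turn to (B). The Jacobians of scalar invariants used in \cite{NN} do not suffice here, because a Lorentzian metric without Killing fields can have vanishing scalar invariants \cite{KM}. We apply the same determinant idea to the tetrad components of the curvature instead. Let
\[
{\cal R}=({\rm Riem},\nabla{\rm Riem},\dots,\nabla^r{\rm Riem}),\qquad r\ge1,
\]
take its values in the corresponding sum $V$ of tensor spaces. Let $K_1,\dots,K_{10}\in V$ be the four derivatives $\nabla_a{\cal R}$ and the images of ${\cal R}$ under the six Lorentz generators. We use Cartan's theorem in the following form \cite{Cartan}. If, on an open set, the rank of $K_1,\dots,K_{10}$ has the same constant value $\nu$ for $r$ and for $r+1$, then there are $10-\nu$ independent local Killing fields. Take the maximum of the rank over all $r$ and all points of the region in (B). It is attained on an open set, for some $r$ and for all larger ones, so the theorem forces it to be $10$. We fix $r$ and a point $x_0$ at which the $K_A$ are independent.

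Let $Mh$ be the variation of ${\cal R}$ under $\delta g_{ij}=h_{ij}$, $\delta e_a=-\frac12h_a{}^be_b$. This is a covariant differential operator of order $r+2$, with coefficients polynomial in the curvature and its derivatives. For any metric we define
\begin{equation}\label{Z}
Zh=K_1\wedge\dots\wedge K_{10}\wedge Mh\ \in\ W=\Lambda^{11}V .
\end{equation}
The operator $Z$ is covariant, since the Lorentz group acts with determinant one on the ten labels of the $K_A$. If $h={\cal L}_\xi g$ for any vector field $\xi$, then $\delta e_a$ differs from ${\cal L}_\xi e_a$ by an infinitesimal Lorentz rotation. In that case $Mh$ is a combination of the $K_A$, so $Z{\cal L}_\xi g=0$. Integration by parts shows that the formal adjoint $Z^\dagger$ maps every field $B$ with values in $W^*$ to a symmetric, divergence-free tensor.

The principal symbol of $M$ at a covector $k\ne0$ is $k^{\otimes r}$ times the symbol of the linearized Riemann tensor, which has rank six. For two non-parallel timelike covectors the two images together span twelve dimensions. They cannot both lie in the span of the $K_A$. Hence there is a unit timelike $k$ at $x_0$ for which the symbol $z(k)$ of $Z^\dagger$, of order $r+2$, is not zero.

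We now construct $B$ from two spinor fields. The rotations fixing $k$ act on $W^*$. Every irreducible representation of $SO(3)$ is spanned by vectors which are invariant under the rotations about some axis. So there are a unit spacelike $n\perp k$ and an element $w\in W^*$, invariant under rotations about $n$, with $z(k)w\ne0$. The covectors $p=(k+n)/2$ and $q=(k-n)/2$ are null, with $p\cdot q=1/2$. The rotation-invariant tensors of a Euclidean plane are generated by its metric and its area form. Consequently $w$ is a linear combination of tensor products of $p_a$, $q_a$, $\eta_{ab}$ and $\epsilon_{abcd}p^cq^d$, projected to $W^*$. One of these products, $\mu(p,q)$, satisfies
\begin{equation}\label{nonzero}
z(p+q)\,\mu(p,q)\neq0 .
\end{equation}
Let $B(\phi,\psi)$ arise from $\mu(p,q)\,\bar\phi\psi$ when every $p$ is replaced by a covariant derivative of $\psi$ and every $q$ by one of $\bar\phi$, in any fixed order. Put
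\begin{equation}\label{X}
X(\phi,\psi)=Z^\dagger B(\phi,\psi).
\end{equation}
The real and imaginary parts of $X(\psi,\psi)$ are source tensors of the kind required in (B).

Each term of (\ref{X}) contains at most $D=r+2+\deg\mu$ derivatives of the two spinors, and the terms with exactly $D$ derivatives have the symbol (\ref{nonzero}). One of its bihomogeneous parts, of degree $n_1$ in $p$ and $n_2$ in $q$, with $n_1+n_2=D$, is non-zero at our $p,q$. We choose $u,v$ with
\[
\gamma\cdot p\,u=0,\qquad \gamma\cdot q\,v=0,\qquad \bar vu\ne0 .
\]
This is possible because the spinors $u$ with $\bar vu=0$ for all $v\in\ker\gamma\cdot q$ form the space $\ker\gamma\cdot q$, and this meets $\ker\gamma\cdot p$ only in zero when $p\cdot q\neq0$.

In coordinates with $x_0=0$ and $e_a{}^i(0)=\delta_a{}^i$ there are local solutions of (\ref{dirac}) of the form
\[
\psi=\frac{(p\cdot x)^{n_1}}{n_1!}\,u+O(|x|^{n_1+1}),\qquad
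\phi=\frac{(q\cdot x)^{n_2}}{n_2!}\,v+O(|x|^{n_2+1}).
\]
Indeed, prescribe the leading terms as data at $t=0$. By (\ref{evol}) the Taylor series of each solution begins in the stated degree. Its leading part solves the flat massless equation with these data, and so is the displayed one. For this pair, $X(\phi,\psi)(x_0)$ is $\bar vu$ times the chosen part of the symbol and is not zero. Every sesquilinear expression with fewer than $D$ derivatives vanishes on the pair at $x_0$, in particular the polarized forms of the $\theta_c$.

Multiplying $\mu$ by powers of $p\cdot q$ preserves (\ref{nonzero}) and makes $D$ arbitrarily large. The resulting forms $X$ are therefore linearly independent at $x_0$ modulo the $\theta_c$. A sesquilinear form is determined by its values on the diagonal, so (B) follows.

Statement (A) also has consequences on space-times without any symmetry. The first is the Dirac counterpart of the theorems in \cite{Lov,And}. \emph{If $N\le2$, then on every space-time and for every solution}
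\begin{equation}\label{lovelock}
T_{ij}=(\theta_c)_{ij}+\kappa\,G_{ij}+\Lambda\,g_{ij},
\end{equation}
\emph{where $G_{ij}$ is the Einstein tensor and $\kappa,\Lambda$ are constants.} To see this, take normal coordinates at a point. One can add a quadratic polynomial to $\partial_3$ to obtain a vector field $\xi$ with ${\cal L}_\xi g=O(|x|^2)$; the linear equations for its coefficients are solved by the Christoffel formula. In new coordinates with $\xi=\partial_3$, the metric $g'=g|_{x^3=0}$ has a Killing field and differs from $g$ by $O(|x|^3)$. The tetrad $(g^{-1}g')^{-1/2}e$ agrees with $e$ to second order, and so do the solutions with common Cauchy data. Hence (\ref{main}) holds at the point. Lovelock's theorem \cite{Lov} says that a covariant, symmetric, divergence-free tensor of second order in a four-dimensional metric has the form $\kappa G+\Lambda g$. Applied to $T[e,0]$ it gives (\ref{lovelock}).

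The second consequence concerns weak fields and arbitrary $N$. \emph{For $e=\delta+\zeta$ the remainder $U$ is of at least fourth order in $\zeta$, and fourth order occurs.} We regard $U(0)$ as a smooth function of finitely many derivatives of $\zeta$ and of the Cauchy data at the origin, and keep the latter fixed. The Taylor polynomials of $\zeta$ are spanned by constant matrices times powers $(k\cdot x)^n$. Any linear combination of three such fields is invariant under a translation, so $U(0)$ vanishes on it by (A). By polarization, all Taylor coefficients of $U(0)$ of degree at most three in $\zeta$ are zero.

In particular, (\ref{main}) holds on every space-time if $T$ is a polynomial in $\psi$, $\bar\psi$, the curvature and their covariant derivatives with at most seven derivatives in each term, the curvature counting as two. For we can arrange $\zeta=\partial\zeta=0$ at any given point, and $U$ is then a polynomial of degree at most three in the higher derivatives of $\zeta$.

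To see that fourth order occurs, we insert $\bar\psi\psi$ as the free factor in the construction of \cite{NN}. With the scalar curvature $R$, the invariants $I_n=\Box^nR$ and the orientation given by the tetrad, define a symmetric tensor $Y$ by
\[
\int\sqrt{-g}\,Y^{ij}h_{ij}\,d^4x=\int\bar\psi\psi\sum_{n=0}^4(-1)^n(\delta_hI_n)\,dI_0\wedge\dots\widehat{dI_n}\dots\wedge dI_4
\]
for all compactly supported $h$. For $h={\cal L}_\xi g$ the sum is the contraction of $\xi$ with a five-form and vanishes. So $Y$ is a source tensor. It is zero in flat space and for $\psi=0$, and hence equals its own remainder. Take a flat solution with $\bar\psi\psi=1$, and a conformal perturbation whose linearized scalar curvature is $\varepsilon\sum_{l=1}^4e^{k_l\cdot x}$. With $k_0=k_1+\dots+k_4$, the expansion of a Vandermonde determinant gives
\[
Y^{ij}=\pm\varepsilon^4\det(k_1,\dots,k_4)\prod_{0\le l<l'\le4}\left(k_l^2-k_{l'}^2\right)\left(k_0^ik_0^j-k_0^2\eta^{ij}\right)e^{k_0\cdot x}+O(\varepsilon^5).
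\]
The coefficient is non-zero for generic $k_1,\dots,k_4$.

Finally we include an electromagnetic potential by minimal coupling, $\nabla_i\to\nabla_i+iA_i$. The tensor $\theta$ then obeys the Lorentz force law
\begin{equation}\label{lorentz}
\nabla^j\theta_{ji}=F_{ij}J^j,\qquad F=dA,\quad J^j=\bar\psi\gamma^j\psi .
\end{equation}
This law fixes the normalization as well. \emph{Let $T[e,A,\psi]$ be symmetric and gauge-invariant, satisfy (i) and (ii) with $A$ among the fields, and obey (\ref{lorentz}) on all solutions for all $e$ and $A$. Then $T=\theta+T[e,0,0]$ wherever the metric has a non-zero Killing field, for arbitrary $A$.}

For the proof put $U=T-\theta-T[e,0,0]$. This is divergence-free for all $A$, and by (A) it reduces to some $\theta_c$ when $A=0$ and the metric has a Killing field. In Minkowski space take $A$ with compact support and a non-zero localized $\psi$, chiral if $m=0$, and let $c$ denote the corresponding constant. The momentum of $U$ is conserved, and before and after the support of $A$ it is that of $c\,\theta$. By (\ref{lorentz}) this gives $c\int F_{ij}J^jd^4x=0$. To first order in $A$ we obtain $c\,\partial_iJ^j=0$ for the free current. This current is not constant, so $c=0$.

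Now take the tetrad (\ref{cutoff}) and any compactly supported $A$. Then $U$ vanishes outside the support of $A$, so $Q_s=0$ at early and late times. The derivation of (\ref{const}) applies without change. Every line in the direction $x^s$ leaves the support of $A$, and hence $U=0$. A local potential can be cut off to compact support, and null or vanishing $\xi$ are treated as before.

The tensor obtained from the Weyl--Fock Lagrangian is thus singled out by symmetry and conservation on every stationary, axisymmetric or spatially homogeneous space-time, and on arbitrary space-times to third order in the gravitational field. The only freedom there lies in the normalization and in a term which does not involve the spinor. On regions without Killing fields these two properties are not enough, and a further principle, such as a bound on the differential order or a Lagrangian, is needed. Throughout, we have kept the field equation (\ref{dirac}) fixed and required conservation on all backgrounds. We have not classified the geometric term $T[e,0]$ beyond second order, nor determined the smallest $N$ at which the additional tensors appear.

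\end{document}
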